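\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\hy}{\mathbb H}
\newcommand{\TopO}{\mathrm{Top}/O}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\InjRad}{InjRad}
\DeclareMathOperator{\Span}{span}

\title{Short proofs of the symmetry theorems for\\ exotic negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

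\begin{abstract}
Bustamante and Tshishiku showed that an exotic smooth structure on a closed hyperbolic manifold $M$ can retain all of $\Isom(M)$, even when this group is large, and that it can also retain an arbitrarily small fraction of it. We give short proofs of both results. For the first, we replace the Belolipetsky--Lubotzky construction by an explicit congruence cover, defined by a subspace of $\mathfrak{so}_{n+1}(\F_p)$ whose stabilizer is $\pm1$. This also gives invariant negatively curved metrics in every dimension in which there is an exotic sphere. For the second, we distinguish smooth structures by the degree of a map on a hypersurface.
\end{abstract}

\section{Introduction}

Let $M=\hy^n/\pi$ be a closed hyperbolic manifold with $n\ge3$. A smooth manifold $N$ is an \emph{exotic smooth structure} on $M$ if there is a homeomorphism $N\to M$ but no diffeomorphism. Mostow rigidity identifies $\Isom(M)$ with $\Out(\pi)$, and a theorem of Borel \cite{Borel} says that
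\begin{equation}\label{eq:borel}
\Isom(N,\rho)\longrightarrow\Out(\pi)\cong\Isom(M)\quad\text{is injective}
\end{equation}
for each Riemannian metric $\rho$ on $N$. The \emph{symmetry constant}
\[s(N)=\sup_\rho\frac{|\Isom(N,\rho)|}{|\Isom(M)|}\]
of Bustamante--Tshishiku \cite{BT} therefore lies in $(0,1]$. The purpose of this paper is to give simpler proofs of their three main theorems. We write $\Theta_k$ for the group of homotopy $k$-spheres, which is finite and vanishes for $k\le6$.

\begin{mainthm}[full symmetry]\label{thm:A}
Suppose $\Theta_n\ne0$, and let $d>0$. Some closed hyperbolic $n$-manifold $M$ with at least $d$ isometries has an exotic smooth structure $N$ with $s(N)=1$.
\end{mainthm}

\begin{mainthm}[little symmetry]\label{thm:B}
Suppose $\Theta_{n-1}\ne0$, and let $d>1$. Some closed hyperbolic $n$-manifold has an exotic smooth structure $N$ with $s(N)\le1/d$.
\end{mainthm}

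\begin{mainthm}[full symmetry in negative curvature]\label{thm:C}
Suppose $\Theta_n\ne0$, and let $d>0$. Some closed hyperbolic $n$-manifold $M$ with at least $d$ isometries has an exotic smooth structure $N$ carrying a metric $\rho$ of negative sectional curvature with $\Isom(N,\rho)\cong\Isom(M)$.
\end{mainthm}

Theorem \ref{thm:C} contains Theorem \ref{thm:A}. In \cite{BT} it is proved when $n$ is even or $|\Theta_n|$ is not a power of $2$. (For even $n$ the assumption $\Theta_n\neq0$ is tacit there: the proof starts from a nontrivial element of $\Theta_n$, and the statement would fail for $n=2$.) Our argument makes no case distinction, so it also covers dimensions such as $n=9$ and $n=17$.

These theorems draw on two lines of earlier work.
\begin{itemize}
\item \emph{Exotic smoothings.} Farrell--Jones constructed negatively curved exotic structures $M\#\Sigma$ \cite{FJ-exotic}, showed that they can have fewer symmetries than $M$ \cite{FJ-nielsen}, and introduced smoothings supported near a closed curve \cite{FJ-nonuniform}. In infinitely many dimensions, the sequel \cite{BT2} to \cite{BT} strengthens Theorem \ref{thm:B} by finding $M\#\Sigma$ with no nontrivial finite group action, although $\Isom(M)$ is large.
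\item \emph{Prescribing $\Isom(M)$.} Long--Reid \cite{LR} built hyperbolic manifolds with no nontrivial orientation-preserving isometry. Belolipetsky--Lubotzky \cite{BL} realized every finite group as $\Isom(M)$, by counting subgroups of free quotients of a non-arithmetic lattice. For recent work on the arithmetic case, whose tools include the malnormal special quotient theorem, see \cite{BC}.
\end{itemize}

\subsection{Techniques}

\noindent{\bf Structures with full symmetry.} If every isometry of $M$ is a deck transformation of a cover $M\to M_0$, then any smooth structure and any metric pulled back from $M_0$ is invariant under $\Isom(M)$. The task is to find such a cover with $M_0$ stably parallelizable and of large injectivity radius, and with degree prime to $|\Theta_n|$. The approach of \cite{BT} is to rework the construction of \cite{BL}. It yields a stably parallelizable manifold only up to a further cover of degree at most $4$, which is the reason for the restriction on $n$.

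From \cite{LR,BL} we keep only the first step, which is to work inside the commensurator $\Gamma$ of a non-arithmetic lattice. We take $M_0$ to be a principal congruence cover of $\hy^n/\Gamma$. Its fundamental group maps $\Gamma$-equivariantly onto $\ext\F_p^{n+1}$, so a subspace of $\ext\F_p^{n+1}$ defines a cover of $M_0$ whose isometries can be read off from the stabilizer of the subspace. We write down a subspace with stabilizer $\pm1$, and we exclude $-1$ by taking $p\equiv3\pmod4$. This step needs no amalgamated products, free quotients, strong approximation, subgroup counting or systole estimates. The subspace is spanned by the edges of a cycle. Encoding a graph in an exterior square is an old device in the theory of $p$-groups; compare Heineken--Liebeck \cite{HL}. Unlike \cite{BL,BT}, we obtain only certain abelian groups as $\Isom(M)$, but this is all that the theorems require.

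\medskip
\noindent{\bf Structures with little symmetry.} The examples for Theorem \ref{thm:B} are essentially those of \cite{BT}: smoothings supported near a loop in a cyclic cover. What changes is the proof that the translates of such a smoothing are not concordant. In \cite{BT} this is done by embedding $M$ in $T^\ell\times D^{2n}$ and splitting a suspension of the torus. We restrict to a single hypersurface, where the question becomes the one for connected sums that was settled in \cite{FJ-exotic}.

\medskip
\noindent\emph{Section outline.} Two lemmas on smoothings are proved in \S\ref{sec:detect}. Theorems \ref{thm:A} and \ref{thm:C} are proved in \S\ref{sec:sym}, and Theorem \ref{thm:B} in \S\ref{sec:asym}. No result of \cite{BT} or \cite{BL} is used.

\section{Detecting exotic smooth structures}\label{sec:detect}

We use the following facts from smoothing theory \cite[Essay IV]{KS}. For a closed smooth manifold $M$ of dimension $n\ge5$, concordance classes of smoothings of the underlying topological manifold correspond bijectively to $[M,\TopO]$, and the given smoothing corresponds to $0$. We write $M_x$ for a smoothing in the class $x$. The pullback of $M_x$ by a diffeomorphism $\alpha$ of $M$ has class $x\circ\alpha$. For $k\ge5$ we have $\pi_k(\TopO)=\Theta_k$, and we denote a homotopy sphere and its map $S^k\to\TopO$ by the same letter. If $M$ is oriented, then $M\#\Sigma$ has class $\Sigma\circ u$, where $u:M\to S^n$ has degree one. Finally, $\TopO$ is an infinite loop space \cite{BV}.

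Both lemmas below are forms of arguments in \cite[\S2]{FJ-exotic}; see also \cite[\S4]{BT}.

\begin{lem}[degree criterion]\label{lem:degree}
Let $S$ be a closed, oriented, stably parallelizable $k$-manifold, possibly disconnected, with $k\ge5$. Let $\Sigma\in\Theta_k$ and $u,v:S\to S^k$. If $\Sigma\circ u$ and $\Sigma\circ v$ are homotopic, then $\deg(u)\Sigma=\deg(v)\Sigma$ in $\Theta_k$.
\end{lem}

\begin{proof}
For large $r$, embed $S$ in $S^{k+r}$ with a normal framing compatible with its orientation. Let $t:S^{k+r}\to S^r\wedge S_+$ be the Pontryagin--Thom collapse. The composite of $t$ with the suspension $S^r\wedge S_+\to S^{k+r}$ of $u$ has degree $\deg(u)$. Now write $\TopO\simeq\Omega^rY$. The map
\[[S,\TopO]=[S^r\wedge S_+,Y]\xrightarrow{\ t^*\ }\pi_{k+r}(Y)=\Theta_k\]
sends $\Sigma\circ u$ to $\deg(u)\Sigma$, and likewise for $v$.
\end{proof}

\begin{lem}[rigidity]\label{lem:rigid}
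Let $M$ be a closed hyperbolic manifold of dimension $n\ge5$, and let $x\in[M,\TopO]$ be nonzero. Then $M_x$ is exotic. If the $\Isom(M)$-orbit of $x$ has at least $d$ elements, then $s(M_x)\le1/d$.
\end{lem}

\begin{proof}
Let $h:M_x\to M_y$ be a diffeomorphism, for any class $y$. By Mostow rigidity, $h$ is homotopic as a self-map of $M$ to an isometry $\alpha$. The homotopy defines a self-homotopy equivalence of $M\times[0,1]$ that equals $\alpha$ on one end and $h$ on the other. By Farrell--Jones \cite[Cor.~10.6]{FJ-mostow}, a self-homotopy equivalence of $M\times[0,1]$ that is a homeomorphism on the boundary is homotopic rel boundary to a homeomorphism. Pulling back $M_y\times[0,1]$ by this homeomorphism gives a concordance between $\alpha^*M_y$ and $M_x$. Hence $x=y\circ\alpha$.

Since $x\neq0$, we cannot have $y=0$, so $M_x$ is exotic. Taking $y=x$ shows that the image of \eqref{eq:borel} lies in the stabilizer of $x$, which has index at least $d$.
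\end{proof}

\section{Realization by deck transformations}\label{sec:sym}

The following theorem is the main result of this section.

\begin{thm}[covers with no extra isometries]\label{thm:cover}
Let $n\ge4$ and $R>0$. There is a finite regular cover $M\to M_0$ of closed hyperbolic $n$-manifolds such that
\begin{enumerate}
\item[(a)] $M_0$ is stably parallelizable and $\InjRad(M_0)>R$;
\item[(b)] every isometry of $M$ is a deck transformation;
\item[(c)] the deck group is $(\Z/pq\Z)^r$, where $p,q>R$ are primes and $r=(n+1)(n-2)/2$.
\end{enumerate}
\end{thm}

We first explain how it implies Theorems \ref{thm:A} and \ref{thm:C}.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
Choose $\Sigma\ne0$ in $\Theta_n$. By \cite[Prop.~1.3]{FJ-exotic} there is a constant $\tau$ such that $M_0\#\Sigma$ has a negatively curved metric whenever $M_0$ is a closed oriented hyperbolic $n$-manifold with $\InjRad(M_0)>\tau$. Apply Theorem \ref{thm:cover} with $R=\max(\tau,d,|\Theta_n|)$. Then $m=|\Isom(M)|$ exceeds $d$ and is prime to $|\Theta_n|$, so $m\Sigma\ne0$.

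Let $N\to M_0\#\Sigma$ be the cover corresponding to $M\to M_0$, and let $\rho$ be the lift of a negatively curved metric. The deck group, which is isomorphic to $\Isom(M)$, acts faithfully by isometries of $\rho$. By \eqref{eq:borel} there are no other isometries. Thus $\Isom(N,\rho)\cong\Isom(M)$ and $s(N)=1$.

The manifold $N$ is the connected sum of $M$ with $m$ copies of $\Sigma$, so it is diffeomorphic to $M\#(m\Sigma)$. Since $M$ is stably parallelizable and $m\Sigma\neq0$, Lemma \ref{lem:degree}, applied to a degree-one map and a constant map, shows that this smoothing has nonzero class. It is exotic by Lemma \ref{lem:rigid}.
\end{proof}

\noindent{\bf Background on lattices.} Let $f=-x_0^2+x_1^2+\dots+x_n^2$, with bilinear form $\pair{\cdot,\cdot}$ and standard basis $e_0,\dots,e_n$. We view $\Isom(\hy^n)$ as the subgroup of $O(f,\R)$ preserving each sheet of the hyperboloid $f=-1$.

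There is a cocompact non-arithmetic lattice in $\Isom(\hy^n)$ \cite{GPS}, and it has finite index in its commensurator $\Gamma$ by Margulis \cite[Thm.~1, p.~2]{Margulis}. An isometry that normalizes a finite-index subgroup of $\Gamma$ commensurates the lattice, so it lies in $\Gamma$. Therefore
\begin{equation}\label{eq:normalizer}
\Isom(\hy^n/\pi)=N_\Gamma(\pi)/\pi
\end{equation}
for every torsion-free $\pi<\Gamma$ of finite index. By local rigidity we may conjugate $\Gamma$ so that its matrix entries are algebraic numbers \cite[Prop.~6.6]{Rag}.

We also need the theorem that closed hyperbolic manifolds have stably parallelizable finite covers, in the form that specifies the cover.

\begin{thm}[Deligne--Sullivan \cite{DS}, Sullivan {\cite[p.~553]{Sullivan}}]\label{thm:DS}
Let $A\subset\R$ be a finitely generated ring containing $1/2$, and let $\mathfrak p,\mathfrak q$ be maximal ideals with different residue characteristics. Let $\Lambda<\SO_0(n,1)$ be a torsion-free cocompact lattice whose elements have entries in $A$ and are congruent to $1$ modulo both $\mathfrak p$ and $\mathfrak q$. Then $\hy^n/\Lambda$ is stably parallelizable.
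\end{thm}

The paper \cite{DS} treats flat $\GL_m(\C)$-bundles. The orthogonal version used in \cite{Sullivan} trivializes the flat $\SO(f,\C)$-bundle of $\Lambda$, whose reduction to $\SO(n+1)$ is the frame bundle of $T(\hy^n/\Lambda)\oplus\R$; see also \cite[\S5]{Okun}. The same form of the theorem is an input to \cite{BT}.

\medskip
\noindent{\bf A subspace with no symmetry.} For an odd prime $p$, put $W_p=\ext\F_p^{n+1}$. The rule $v\wedge w\mapsto\pair{w,\cdot}v-\pair{v,\cdot}w$ identifies $W_p$, equivariantly for $O(f,\F_p)$, with the space of skew-adjoint endomorphisms of $\F_p^{n+1}$.

\begin{lem}\label{lem:subspace}
Let $n\ge4$. For every large prime $p$ there is a subspace $V_p\subset W_p$ of dimension $n+1$ whose stabilizer in $O(f,\F_p)$ is $\{\pm1\}$.
\end{lem}

\begin{proof}
Choose linearly independent $v_0,\dots,v_n\in\Z^{n+1}$ such that $\pair{v_i,v_j}\neq0$ for all $i,j$, and such that the numbers
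\[c_{ij}=\frac{\pair{v_i,v_j}^2}{f(v_i)f(v_j)}\qquad(i<j)\]
are distinct. This is possible because it only requires finitely many nonzero polynomials not to vanish. For large $p$ the same conditions hold modulo $p$. Regard the indices as the vertices of a cycle of length $n+1$, and set
\[V_p=\Span\{v_i\wedge v_{i+1}: i\in\Z/(n+1)\}.\]

Let $\omega=\sum a_i\,v_i\wedge v_{i+1}$. Then $\omega\wedge\omega$ is the sum of the terms $2a_ia_j\,v_i\wedge v_{i+1}\wedge v_j\wedge v_{j+1}$ over pairs of disjoint edges. The cycle contains no square, so different pairs involve different basis vectors. Hence $\omega\wedge\omega=0$ exactly when any two edges in the support of $\omega$ meet. The cycle contains no triangle, so these edges then share a vertex. In other words,
\[\{\omega\in V_p:\omega\wedge\omega=0\}=P_0\cup\dots\cup P_n,\qquad P_i=v_i\wedge\Span(v_{i-1},v_{i+1}).\]
The $P_i$ are the only planes in this union, since any other plane has $p+1>n+1$ lines and shares at most one with each $P_i$.

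Suppose $g\in O(f,\F_p)$ preserves $V_p$. Then $g$ permutes the planes $P_i$, and so it permutes the lines $\F_pv_i=\{v:v\wedge P_i=0\}$. The permutation preserves the numbers $c_{ij}$, so it fixes every pair $\{i,j\}$ and is the identity. Thus $gv_i=t_iv_i$ for some scalars $t_i$. As $\pair{v_i,v_j}\ne0$, we have $t_it_j=1$ for all $i,j$, and therefore $g=\pm1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:cover}.}

\medskip
\noindent{\bf Step 1: choosing the primes.} Each $g\in\Gamma$ is a product of reflections in vectors $v$ that have $f(v)=1$ and real algebraic coordinates. To see this, for $i=0,\dots,n$ in turn, compose $g$ with the reflection in $ge_i-e_i$; at each stage this vector is spacelike or zero. Factor a finite generating set of $\Gamma$ in this way. Let $A\subset\R$ be the ring generated by $1/2$ and the coordinates of the vectors $v$ that occur, and let $K$ be its field of fractions, a real number field.

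Complex conjugation acts on the Galois closure of $K(\sqrt{-1})$, fixing $K$ and moving $\sqrt{-1}$. By Chebotarev's theorem it is a Frobenius element over infinitely many primes $p$. For each such $p$ we have $p\equiv3\pmod4$, and there is an embedding $K\hookrightarrow\Q_p$, which we fix. Any given nonzero element of $K$ is a $p$-adic unit for all but finitely many of these primes. After discarding finitely many, we thus have $A\subset\Z_p$ and a reduction map $\Gamma\to O(f,\F_p)$, whose kernel we call $\Gamma(p)$. After discarding finitely many more, Lemma \ref{lem:subspace} applies and the following hold.

\begin{enumerate}
\item[(i)] \emph{No element of $\Gamma$ reduces to $-1$.}

The spinor norm is a homomorphism $O(f,\F_p)\to\F_p^\times/(\F_p^\times)^2$ that takes the reflection in $v$ to $f(v)$ \cite[\S55]{OMeara}. By the choice of $A$ it is trivial on the image of $\Gamma$. But $-1$ is the product of the reflections in $e_0,\dots,e_n$, so its spinor norm is $-1$, which is not a square modulo $p$.

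\item[(ii)] \emph{$\Gamma$ acts irreducibly on $W_p$.}

The Lie algebra $\mathfrak{so}_{n+1}(\C)=\ext\C^{n+1}$ is simple, so $\Gamma$ acts irreducibly on it by the Borel density theorem. By Burnside's theorem, finitely many elements of $\Gamma$ give a basis of its endomorphism algebra. The determinant of this basis is a nonzero element of $A$. When it is a $p$-adic unit, the same elements give a basis of the endomorphism algebra of $W_p$.

\item[(iii)] \emph{Each $\gamma\neq1$ in $\Gamma(p)$ has determinant $1$ and moves every point of $\hy^n$ by more than $2R$.}

The determinant is $\pm1$ and is congruent to $1$ modulo $p$. Since $\Gamma$ is discrete and cocompact, the nontrivial elements that move some point by at most $2R$ form finitely many conjugacy classes. Discard the primes at which a representative of one of these classes reduces to $1$.
\end{enumerate}

Fix two of the remaining primes $p,q>R$, and set
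\[\Lambda=\Gamma(p)\cap\Gamma(q),\qquad M_0=\hy^n/\Lambda.\]
By (iii), $M_0$ is a closed oriented manifold with $\InjRad(M_0)>R$. It is stably parallelizable by Theorem \ref{thm:DS}, applied to the ideals $A\cap p\Z_p$ and $A\cap q\Z_q$. This proves (a).

\medskip
\noindent{\bf Step 2: an abelian quotient.} Let $j\ge1$ be the largest integer such that every element of $\Lambda$, as a matrix over $\Z_p$, is congruent to $1$ modulo $p^j$. The formula
\[\lambda_p(1+p^jX)=X\bmod p\]
defines a nonzero homomorphism from $\Lambda$ to the additive group of matrices over $\F_p$. Its values are skew-adjoint because $\Lambda$ preserves $f$, so we regard them as elements of $W_p$. The subgroup $\Lambda$ is normal in $\Gamma$, and $\lambda_p(g\gamma g^{-1})=g\cdot\lambda_p(\gamma)$ for $g\in\Gamma$ and $\gamma\in\Lambda$. The image of $\lambda_p$ is therefore a nonzero invariant subspace, and it is all of $W_p$ by (ii). Define $\lambda_q$ in the same way. Since $W_p$ and $W_q$ have coprime orders, we obtain a $\Gamma$-equivariant surjection
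\[\lambda=(\lambda_p,\lambda_q):\Lambda\longrightarrow W_p\times W_q.\]

\noindent{\bf Step 3: the normalizer.} Set
\[\pi=\lambda^{-1}(V_p\times V_q),\qquad M=\hy^n/\pi.\]
The cover $M\to M_0$ is regular, with deck group $\Lambda/\pi\cong W_p/V_p\times W_q/V_q$. This proves (c). If $g\in\Gamma$ normalizes $\pi$, then it preserves $\lambda(\pi)=V_p\times V_q$. By Lemma \ref{lem:subspace} it reduces to $\pm1$ at both primes, and by (i) both signs are $+$. So $g\in\Lambda$. Hence $N_\Gamma(\pi)=\Lambda$, and (b) follows from \eqref{eq:normalizer}. \qed

\section{Symmetry constant for a smoothing along a loop}\label{sec:asym}

We prove Theorem \ref{thm:B} in two steps. We may assume that $d\geq2$ is an integer. Fix $\Sigma\ne0$ in $\Theta_{n-1}$.

\subsection{The examples (Step 1)}

Lubotzky \cite{Lubotzky} showed that in each dimension $n\ge3$ there is a closed hyperbolic manifold whose fundamental group maps onto a nonabelian free group. This property passes to finite covers. By Theorem \ref{thm:DS} we may therefore choose such a manifold $M_0$ that is stably parallelizable.

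Let $\Z/d\Z$ act on $\Z^d$ by cyclically permuting the coordinates. The group $\Z^d\rtimes\Z/d\Z$ has two generators, so it is a quotient of $\pi_1(M_0)$. Let $M\to M_0$ be the cover corresponding to the subgroup $\Z^d$, and let $\alpha$ generate its deck group $\Z/d\Z$. We get an equivariant surjection $H_1(M)\to\Z^d$. Let $\chi\in H^1(M;\Z)$ be its first coordinate, and let $c\subset M$ be an embedded loop that maps to $(1,0,\dots,0)$. Then
\begin{equation}\label{eq:chi}
\chi(c)=1,\qquad\chi(\alpha^jc)=0\quad\text{for }j\not\equiv0\pmod d.
\end{equation}
Since $M$ is orientable, $c$ has a tubular neighborhood $S^1\times D^{n-1}$. Define
\[u:M\longrightarrow D^{n-1}/\partial D^{n-1}=S^{n-1}\]
by projecting this neighborhood to $D^{n-1}$ and sending its complement to the base point. Put $x=\Sigma\circ u\in[M,\TopO]$ and $N=M_x$.

\subsection{Restricting to a hypersurface (Step 2)}

Let $S\subset M$ be a regular fiber of a smooth map $M\to S^1$ that represents $\chi$. It has trivial normal bundle in the stably parallelizable manifold $M$, so it is oriented and stably parallelizable. The degree of $u\circ\alpha^j$ on $S$ is, up to sign, the intersection number of $S$ with the loop $\alpha^{-j}(c)$. By \eqref{eq:chi}, this degree is $\pm1$ for $j=0$ and is zero for $0<j<d$.

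Lemma \ref{lem:degree} now shows that, for $0<j<d$, the classes $x$ and $x\circ\alpha^j$ differ already on $S$. So the $\Isom(M)$-orbit of $x$ has at least $d$ elements, and in particular $x\ne0$. By Lemma \ref{lem:rigid}, $N$ is exotic and $s(N)\le1/d$. This proves Theorem \ref{thm:B}. \qed

\end{document}
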